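\documentclass[10pt]{article}
\usepackage{palatino,amsmath,amsthm,amssymb,tikz,titlesec}
\usepackage[small,it]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\thetheorem.\alph{claim}}
\newenvironment{claimproof}
 {\begin{proof}[Proof of Claim~\theclaim]\renewcommand{\qedsymbol}{$\diamond$}}
 {\end{proof}}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc Avoiding 3142 and One More Pattern:\\ An Algebraicity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
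We prove that all finitely based subclasses of $\Av(3142,\beta)$ have algebraic generating functions if and only if $\beta$ is skew-merged and avoids $3142$. For every other $\beta$, some finitely based subclass has a generating function that is not D-finite.
\end{abstract}

\section{Introduction}

A \emph{permutation class} contains, along with each of its members, all patterns of that member. We write $\Av(\beta_1,\beta_2,\dots)$ for the class avoiding the listed patterns, and call a class \emph{finitely based} if a finite list suffices. The generating function of a class $\C$ is $\sum_{\pi\in\C}x^{|\pi|}$, and our concern is with when this series is algebraic.

Albert, Atkinson, and Vatter~\cite{AAV} found algebraic generating functions for $\Av(4213,3142)$, $\Av(4312,3142)$, and $\Av(4231,3124)$. The structural analysis of the classes defined by two patterns of length four was later finished by Miner and Pantone~\cite{MP}. Algebraicity is not automatic. Garrabrant and Pak~\cite{GP} showed that the generating function of a finitely based class need not even be \emph{D-finite}, that is, satisfy a linear differential equation with polynomial coefficients. Zinn-Justin~\cite{ZJ} has recently shown that $\Av(4123,4312)$ is an example.

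The first two classes of~\cite{AAV} have the form $\Av(3142,\beta)$. Here $\beta$ is allowed to have any length, and we:
\begin{itemize}
\item give a condition on $\beta$ under which this class, and each of its finitely based subclasses, has an algebraic generating function, and
\item show that this conclusion fails for every other $\beta$.
\end{itemize}

We identify a permutation with its plot. An \emph{interval} is a nonempty set of entries contiguous in both position and value, and a permutation is \emph{simple} if its only intervals are the single entries and the whole. The \emph{inflation} $\sigma[\alpha_1,\dots,\alpha_k]$ replaces the $i$th entry of $\sigma$ by an interval with pattern $\alpha_i$. Every permutation of length at least two is an inflation of a simple permutation of length at least two~\cite{AA}. The closure of $\C$ under inflation is denoted $\langle\C\rangle$; it has the same simple permutations as $\C$.

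The general result behind the examples of~\cite{AAV} concerns the geometric grid classes $\Geom(M)$ of~\cite{AABRV}.

\begin{theorem}[Albert, Ru\v{s}kuc, and Vatter~\cite{ARV}]\label{thm-arv}
Every subclass of $\langle\Geom(M)\rangle$ has an algebraic generating function.
\end{theorem}

This theorem does not reach even $\Av(3142,32145)$. For $k\ge2$ that class contains the simple permutation
\[
2,5,\dots,3k+2,\quad 3k-2,3k,\ \dots,\ 4,6,\ 1,3,\quad 3k+1,
\]
and no grid class contains arbitrarily long skew sums of copies of $12$~\cite{HV}.

A permutation is \emph{skew-merged} if it is the union of an increasing and a decreasing subsequence, or equivalently~\cite{St}, if it avoids $2143$ and $3412$. The dividing line in our results is the class
\[
\Sp=\Av(2143,3142,3412).
\]

\begin{theorem}\label{thm-main}
If $\beta\in\Sp$, then every finitely based subclass of $\Av(3142,\beta)$ has an algebraic generating function, and a polynomial equation for it can be computed from the basis. If $\beta\notin\Sp$, then some finitely based subclass of $\Av(3142,\beta)$ has a generating function that is not D-finite.
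\end{theorem}

Both $4213$ and $4312$ lie in $\Sp$. When inflations are allowed, the dichotomy extends to all subclasses of $\Av(3142)$.

\begin{theorem}\label{thm-infl}
Let $\C\subseteq\Av(3142)$ be a class. If $\Sp\not\subseteq\C$, then every finitely based subclass of $\langle\C\rangle$ has an algebraic generating function. Otherwise some finitely based subclass of $\langle\C\rangle$ has a generating function that is not D-finite.
\end{theorem}

The closest earlier result of this kind is due to Albert, Brignall, Ru\v{s}kuc, and Vatter~\cite{ABRV}, who proved that the finitely based proper subclasses of $\Av(321)$ have rational generating functions. The part played by staircases in their work is played here by spirals, with which we begin. We use throughout that rotation by $90^\circ$ fixes $3142$ and exchanges $2143$ with $3412$, and hence preserves $\Sp$.

\section{Spirals}\label{sec-spirals}

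Number the open quadrants of the plane clockwise and modulo four, so that $1,2,3,4$ are the southwest, northwest, northeast, and southeast. A \emph{configuration} is a finite set of points, no two sharing a coordinate, which is divided by the quadrants into four \emph{arms}: increasing in quadrants $1$ and $3$, and decreasing in quadrants $2$ and $4$. The patterns of configurations are exactly the skew-merged permutations~\cite{At}.

Two consecutive arms lie in a common half-plane bounded by an axis. We write $e\to f$ if $e$ and $f$ lie in such a half-plane and $f$ is further than $e$ from its boundary. Two points of the same arm share two half-planes, and by monotonicity the two orders agree. We identify configurations having the same arms and the same relation $\to$. Thus a configuration amounts to four linear orders, one on each pair of consecutive arms, which agree on the arms. This relation is a case of the orientation digraph studied by Bevan, Brignall, and Ru\v{s}kuc~\cite{BBR}. A \emph{whirl} is a cycle $e_1\to e_2\to e_3\to e_4\to e_1$ with $e_j$ in arm $j$.

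\begin{lemma}\label{lem-whirl}
The copies of $3142$ in a configuration are its whirls. Adding a point at the origin creates no further copies.
\end{lemma}

\begin{proof}
A whirl reads $e_2,e_1,e_3,e_4$ from left to right and $e_1,e_4,e_2,e_3$ from bottom to top, so it is a copy of $3142$. Conversely, the only division of $3142$ into an increasing and a decreasing subsequence is into $14$ and $32$. The origin could be assigned to either subsequence, so it belongs to no copy. Moreover the `$1$' and `$4$' of a copy lie in odd arms, and the `$3$' and `$2$' in even arms. The `$2$' is northeast of the `$1$', so the `$1$' lies in arm $1$. By rotation the `$3$', `$4$', and `$2$' lie in arms $2$, $3$, and $4$, and the four points form a whirl.
\end{proof}

Consider points $p_{j,i}$, for $1\le j\le m$ and $1\le i\le k$, with $p_{j,i}$ in quadrant $j$. Give $p_{j,i}$ the label $(j,i)$ in the half-plane of quadrants $j-1$ and $j$, and the label $(j+1,i)$ in that of quadrants $j$ and $j+1$. These points form a \emph{spiral of length $m$ and width $k$} if, in each half-plane, points with lexicographically greater labels are further from the boundary. Points with equal labels may come in either order. Spirals have been used in hardness results for pattern matching by Jel\'{\i}nek and Kyn\v{c}l~\cite{JK}, and related universal objects for split permutation graphs appear in~\cite{ABLS}.

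\begin{proposition}\label{prop-universal}
Every spiral of length $n+3$ and width $n$ contains every $\beta\in\Sp$ of length $n$.
\end{proposition}

\begin{proof}
Draw $\beta$ as a configuration; it has no whirl. Give the edge $e\to f$ \emph{gain} $0$, $1$, or $-1$ according as $f$ lies in the same arm as $e$, the next arm, or the previous arm.

We first show that every closed directed walk has negative total gain. Take a shortest counterexample. If two successive edges $e\to f\to e'$ do not both have gain $1$ or both have gain $-1$, then all three points lie in one half-plane. They can then be replaced by the edge $e\to e'$ without changing the total. So every edge has gain $1$, and the total is a positive multiple of four. Consider four successive points $e_1\to e_2\to e_3\to e_4$. As there is no whirl we have $e_1\to e_4$, an edge of gain $-1$. Using this edge shortens the walk and lowers the total by four, a contradiction.

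Let $h(e)$ be the maximum, over all directed walks ending at $e$, of the gain of the walk plus the number (from $1$ to $4$) of the arm where it starts. The maximum is attained on a path, so $1\le h(e)\le n+3$. The point $e$ lies in arm $h(e)$, and each edge satisfies
\[
h(f)-h(e)-\operatorname{gain}(e\to f)\ge0.
\]
The edges for which equality holds contain no directed cycle, since it would have gain zero. We may therefore give the points distinct numbers $i(e)\in\{1,\dots,n\}$ that increase along these edges.

Now map $e$ to $p_{h(e),i(e)}$. For an edge $e\to f$, the displayed quantity is the difference between the first coordinates of the two labels. Hence the image of $f$ has the greater label. The map preserves the arms and all four orders, so it embeds $\beta$.
\end{proof}

\section{Cuts and Regular Tree Languages}\label{sec-trees}

Join two entries of $\pi$ by a \emph{position link} if their positions are consecutive, and by a \emph{value link} if their values are. This is the incidence graph of Ahal and Rabinovich~\cite{AR}, with double edges kept. The \emph{cost} $\partial X$ of a set of entries is the number of links leaving it. Complementary sets have equal cost, $\partial(X\cup Y)\le\partial X+\partial Y$, and intervals have cost at most four.

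A \emph{weighting} of $\pi$ is a probability distribution on its entries in which no entry has weight above $2/3$. For $w\ge4$, we say that $\pi$ is \emph{$w$-balanced} if, for every weighting, some set of cost at most $w$ has weight in $[1/3,2/3]$.

For example, let $M$ be a $t\times u$ partial multiplication matrix (every geometric grid class is given by such a matrix), and encode a member of $\Geom(M)$ by a word as in~\cite{AABRV}. The entries of a prefix occupy one contiguous stretch of each row and column, so they have cost at most $2(t+u)$. Under any weighting, some entry or some prefix has weight in $[1/3,2/3]$. Thus the members of $\Geom(M)$ are $2(t+u)$-balanced.

\begin{lemma}\label{lem-inflate}
If every simple pattern of $\pi$ is $w$-balanced, then $\pi$ is $(w+4)$-balanced.
\end{lemma}

\begin{proof}
Given a weighting, take a minimal interval $L$ of weight above $2/3$, and write it as $\sigma[\alpha_1,\dots,\alpha_k]$ with $\sigma$ simple and $k\ge2$. If some block $\alpha_i$ has weight at least $1/3$, it is the set we want. Otherwise give each entry of $\sigma$ the weight of its block, and add the weight outside $L$ to the first entry. This is a weighting of $\sigma$, so some set $Y$ of cost at most $w$ in $\sigma$ has weight in $[1/3,2/3]$. Complementing if necessary, assume that $Y$ omits the first entry. The union of its blocks has the same weight in $\pi$, and has cost at most $w+\partial L\le w+4$.
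\end{proof}

We encode balanced permutations by trees, and apply the following theorem of Doner~\cite{Do} and Thatcher and Wright~\cite{TW}. If a set of finite binary trees over a finite alphabet is defined by a sentence of monadic second-order logic (MSO), then it is accepted by a deterministic bottom-up finite automaton, computable from the sentence. Braunfeld~\cite{Br} used MSO on words in the same spirit for geometric grid classes. The greedy splitting below is the standard one from the theory of graph width; see Robertson and Seymour~\cite{RS}.

\begin{proposition}\label{prop-alg}
If every member of a finitely based class $\C$ is $w$-balanced, then $\C$ has an algebraic generating function. A polynomial equation for it can be computed from $w$ and the basis.
\end{proposition}

\begin{proof}
Put $W=3w+4$ and let $\pi\in\C$. Every set $X$ of at least two entries with $\partial X\le W$ splits into two nonempty sets of cost at most $W$. Indeed, if $\partial X\le3w$ we split off a single entry. Otherwise, weight the entries of $X$ in proportion to their numbers of links leaving $X$, and give all other entries weight zero. No weight exceeds $4/\partial X<1/3$, so some $Y$ of cost at most $w$ has weight in $[1/3,2/3]$. Then $X\cap Y$ and $X\setminus Y$ are nonempty, and each has cost at most $\frac23\partial X+w\le W$.

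Among all such splits $(X_0,X_1)$ of $X$, we prefer the one in which the characteristic vector of $X_0$, read by position, is lexicographically least. Starting from $\pi$ and always using the preferred split, we obtain a binary tree whose leaves are the entries.

Label each internal node $X$ by two words. For the first, read $\pi$ from left to right, writing $0$, $1$, or $*$ for entries in $X_0$, in $X_1$, or outside $X$. Then collapse each run of equal letters to one letter, and remove any initial or final $*$. For the second, do the same from bottom to top. Each change of letter corresponds to a link leaving $X_0$ or $X_1$, so these words have length at most $2W+1$, and the alphabet of labels is finite.

It remains to define the resulting set of trees in MSO. Call the maximal $*$-free factors of a word its \emph{pieces}, and regard a leaf as having one piece. A tree labelled by pairs of collapsed and trimmed words is \emph{consistent} if, for each of the two coordinates,
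\begin{itemize}
\item the root has one piece, and
\item at every internal node, the number of letters $i$ equals the number of pieces of child $i$, for $i=0,1$.
\end{itemize}
In a consistent tree, recursively substitute the $r$th piece of child $i$ for the $r$th letter $i$. This produces two linear orders on the leaves, and thus a permutation. By induction from the root, the pieces of a node correspond in order to the maximal contiguous stretches of its leaves, so the labels are the ones described above. In particular, $\pi$ is recovered from its tree.

Both orders are definable in MSO. A leaf passes through one letter of the word at each of its ancestors, and the index of this letter is bounded and determined from the preceding one by a local rule. Two leaves are compared by their indices at their lowest common ancestor. We can therefore state in MSO that the tree is consistent, that its permutation avoids the finitely many basis elements, and that the split at each node is the preferred one. The trees satisfying this sentence are in bijection with the nonempty members of $\C$.

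Take a deterministic automaton for these trees, and let $f_q$ count by leaves the trees that reach state $q$. Then
\[
f_q=[\,q\text{ is the state of a leaf}\,]\,x+\sum f_{q_0}f_{q_1},
\]
where the sum is over the labels and pairs of states $(q_0,q_1)$ leading to $q$. This is a proper algebraic system. Its solution is algebraic, and elimination~\cite[Appendix B.1]{FS} gives an equation for the sum of the $f_q$ over the accepting states.
\end{proof}

\section{Case \#1: Avoiding $3142$ and a Member of $\Sp$}\label{sec-positive}

We now show that a $3142$-avoiding permutation with no cheap balanced cut contains a large spiral. The spiral will be grown outward from a set of the following kind.

Let $B$ be a nonempty set of entries of $\pi$ with contiguous positions, and put $A_0=B$. For $j\ge1$, let $A_j$ consist of the entries outside $A_{j-1}$ that lie between two entries of $A_{j-1}$, in value if $j$ is odd and in position if $j$ is even. The set $A_{j-1}\cup A_j$ is contiguous in that coordinate. Ordered by that coordinate, it is called \emph{band $j$}. We call $B$ a \emph{left hub} if the following hold for all $j\ge1$; see Figure~\ref{fig-hub}.
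\begin{itemize}
\item[(H1)] The set $A_j$ lies to the left of, above, to the right of, or below all of $A_0\cup\dots\cup A_{j-1}$, according as $j\equiv1$, $2$, $3$, or $0\pmod 4$.
\item[(H2)] Two entries of $A_j$ with an entry of $A_{j-1}$ between them in band $j$ form an increasing pair if $j$ is odd, and a decreasing pair if $j$ is even.
\end{itemize}
A \emph{hub} is a set that becomes a left hub after some rotation of $\pi$. The whole of $\pi$ is a hub, since all later $A_j$ are then empty.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[fill=gray!25] (0,-2) rectangle (2,0);
\node at (1,-1) {$B$};
\draw (-1.5,-1.8) rectangle (-0.5,-0.2);
\draw[thick] (-1.5,-1.8)--(-0.5,-0.2);
\node[left] at (-1.5,-1) {$A_1$};
\draw (-1.5,0.5) rectangle (-0.5,1.5);
\draw[thick] (-1.5,1.5)--(-0.5,0.5);
\node[above] at (-1,1.5) {$A_2$};
\draw (2.5,0.5) rectangle (3.5,1.5);
\draw[thick] (2.5,0.5)--(3.5,1.5);
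\node[right] at (3.5,1) {$A_3$};
\draw (2.5,-3.5) rectangle (3.5,-2.5);
\draw[thick] (2.5,-2.5)--(3.5,-3.5);
\node[right] at (3.5,-3) {$A_4$};
\draw (-3,-3.5) rectangle (-2,-2.5);
\draw[thick] (-3,-3.5)--(-2,-2.5);
\node[left] at (-3,-3) {$A_5$};
\end{tikzpicture}
\caption{A left hub. Each diagonal stands for a monotone chain of blocks; the blocks themselves need not be monotone.}
\label{fig-hub}
\end{figure}

The next lemma is the only place in this section where the avoidance of $3142$ by $\pi$ is used directly.

\begin{lemma}\label{lem-peel}
Let $B$ be a left hub of $\pi\in\Av(3142)$, and let $L$ be an interval of the subpermutation $B$ with $|L|\ge2$. Then $L$ divides, from bottom to top, into nonempty sets $R_1,\dots,R_r,U$ with $r\ge1$, such that
\begin{enumerate}
\item[(i)] the $R_i$ are the maximal subsets of $L\setminus U$ contiguous in position, and each is an interval of $B$;
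\item[(ii)] $U$ is a hub, and its values are contiguous in $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ consist of the $k$ lowest entries of $L$, where $0<k<|L|$. Call $F$ \emph{clean} if no copy of $132$ in $L$ has its `$2$' in $F$ and its `$3$' outside $F$. This holds for $k=1$. Take the largest clean $F$, and put $U=L\setminus F$. Two entries of $F$ with an entry of $U$ between them in position form a decreasing pair. Hence the maximal subsets of $F$ contiguous in position are intervals of $L$, arranged in a decreasing chain. This gives (i).

Suppose that an entry $e\notin U$ lies between two entries of $U$ in value. Then $e\notin B$, so $e\in A_1$, and $e$ lies to the left of $B$. By maximality of $F$, the set of entries of $L$ below $e$ is not clean. A copy of $132$ witnessing this forms a copy of $3142$ together with $e$. So the values of $U$ are contiguous.

Define $A'_0=U,A'_1,A'_2,\dots$ as before, with position and value exchanged. Since $L$ is contiguous in position, $A'_1$ is a union of consecutive sets $R_i$. It lies below $U$, and any two of its entries with an entry of $U$ between them form a decreasing pair.

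We show by induction on $j\ge1$ that $A'_j\subseteq A_{j-1}$, and that no other entry of $A_{j-1}$ lies between two entries of $A'_j$ in band $j$. This holds for $j=1$. If it holds for $j$, then $A'_{j+1}$ lies in band $j$ and misses $A_{j-1}$, so it is contained in $A_j$. Any other entry of $A_j$ is separated from all of $A'_{j+1}$, in band $j$, by the first or last entry of $A'_j$. By (H2) it lies to one side of all of $A'_{j+1}$ in band $j+1$ as well. This completes the induction.

Thus each $A'_{j+1}$ inherits the conditions (H1) and (H2) of $A_j$. Together with the description of $A'_1$, this says that a clockwise rotation by $90^\circ$ turns $U$ into a left hub.
\end{proof}

\begin{proposition}\label{prop-balanced}
If $\beta\in\Sp$ has length $n$, then every $\pi\in\Av(3142,\beta)$ is $(4n^2+12n+8)$-balanced.
\end{proposition}

\begin{proof}
Put $m=n+3$, $\kappa=2nm+2$, and $w=2\kappa+4=4n^2+12n+8$. Suppose that under some weighting every set of cost at most $w$ is either \emph{light}, of weight below $1/3$, or \emph{heavy}, of weight above $2/3$. Single entries are then light. Moreover,
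\begin{equation}\label{eq-light}
\text{a set of cost at most $w$ that is covered by two light sets is light.}
\end{equation}

Call a set \emph{small} if it is contained in a light set of cost at most $\kappa+4$. The hub $\pi$ is not small, so we may choose a hub $B$ that is not small and has as few entries as possible. Rotating both $\pi$ and $\beta$, we assume that $B$ is a left hub.

For $j\ge1$, define the \emph{parent} of an entry of $A_j$ to be the nearest entry of $A_{j-1}$ below it if $j$ is odd, and to its left if $j$ is even. Following parents leads to a \emph{root} in $B$, whose value we denote by $t(e)$. The \emph{fibre} of $b\in B$ consists of all entries with root $b$, including $b$. It is \emph{long} if it meets $A_m$, and \emph{short} otherwise.

\begin{claim}\label{claim-a}
The function $t$ is weakly monotone along every band, and there are at most $n-1$ long fibres.
\end{claim}

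\begin{claimproof}
Place the origin at the top entry of $B$. By (H1) and the definition of the $A_j$, the set $A_j$ lies in quadrant $j$ for each $j\ge1$. Band $j$ lies in the closed half-plane of quadrants $j-1$ and $j$, and band $j+4$ is further from the boundary than band $j$.

We show inductively that $t$ weakly decreases along each band as we move away from the boundary. This is clear for band $1$. Two entries of $A_j$ with different values of $t$ have different parents, so (H2) applies to them, and the one further out in band $j$ is also further out in band $j+1$. Hence $t$ weakly decreases outward along $A_j$ in band $j+1$. The definition of parents extends this to the whole band.

If there were $n$ long fibres, we could number them by decreasing $t$, choose $p_{m,i}\in A_m$ in the $i$th, and let $p_{j,i}$ be its ancestor in $A_j$. These points would form a spiral of length $m$ and width $n$. By Proposition~\ref{prop-universal}, $\pi$ would contain $\beta$.
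\end{claimproof}

For $Y\subseteq B$, let $\widehat Y$ be the union of $Y$ with the short fibres rooted in $Y$.

\begin{claim}\label{claim-b}
If the values of $Y$ are consecutive in $B$, then at most $2nm$ links leave $\widehat Y$, apart from position links at entries of $Y$. In particular, $\partial\widehat Y\le\kappa$ for every interval $Y$ of $B$.
\end{claim}

\begin{claimproof}
We have $\widehat Y\subseteq A_0\cup\dots\cup A_{m-1}$. Each link to be counted therefore starts at an end of a maximal contiguous stretch of $\widehat Y$ in one of the bands $1,\dots,m$. By Claim~\ref{claim-a}, the entries of a band with roots in $Y$ form a single stretch. To obtain $\widehat Y$ we remove the non-root entries of at most $n-1$ long fibres. Each such fibre accounts for one contiguous stretch; in band $1$ this is because the root is the lowest entry of its fibre. So at most $n$ stretches remain in each band, giving at most $2nm$ links. An interval of $B$ has contiguous positions in $\pi$, and so contributes at most two more.
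\end{claimproof}

As $B$ is not small, $\widehat B$ is heavy. Choose a minimal interval $L$ of $B$ for which $\widehat L$ is heavy. If $L$ were a single entry $b$, then $(\pi\setminus\widehat L)\cup\{b\}$ would have cost at most $\kappa+4$, would be light by~\eqref{eq-light}, and would contain $B$. Hence $|L|\ge2$, and Lemma~\ref{lem-peel} divides $L$ into $R_1,\dots,R_r,U$.

By the choice of $L$, every $\widehat{R_i}$ is light. By the choice of $B$, the hub $U$ lies in a light set $Z$ of cost at most $\kappa+4$. Put
\[
Z_i=Z\cup\widehat{R_1}\cup\dots\cup\widehat{R_i}\qquad(0\le i\le r).
\]
The set $R_1\cup\dots\cup R_i$ has consecutive values in $B$. Every position link leaving it ends in $U\subseteq Z$, except possibly at the two ends of $L$. Claim~\ref{claim-b} therefore gives
\[
\partial Z_i\le\partial Z+2nm+2\le w.
\]
Applying~\eqref{eq-light} repeatedly, we find that $Z_0,Z_1,\dots,Z_r$ are all light.

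Finally, the values of $U$ are contiguous in $\pi$, so only its top entry $u$ can be a parent. Thus $\widehat L$ is covered by $Z_r$ and $\widehat{\{u\}}$. The latter set is light by the choice of $L$, so $\widehat L$ is light by~\eqref{eq-light}. This contradiction proves the proposition.
\end{proof}

Combining Proposition~\ref{prop-balanced} with the results of Section~\ref{sec-trees} gives the following.

\begin{theorem}\label{thm-positive}
Let $\beta\in\Sp$, and let $\Geom(M)$ be a geometric grid class. If the simple permutations of a finitely based class lie in $\Av(3142,\beta)\cup\Geom(M)$, then its generating function is algebraic. A polynomial equation for it can be computed from $\beta$, $M$, and the basis.
\end{theorem}

This proves the first halves of Theorems~\ref{thm-main} and~\ref{thm-infl}; for the latter, take $\beta\in\Sp\setminus\C$.

\section{Case \#2: Avoiding $3142$ and $3412$}\label{sec-negative}

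Let $\E$ be the class of inflations of members of $\Sp$ by decreasing permutations. Neither $3142$ nor $3412$ has a decreasing interval of length two or more, so
\[
\E\subseteq\Av(3142,3412)\cap\langle\Sp\rangle.
\]
We will find two finitely based subclasses of $\E$ whose generating functions differ by a series that is not D-finite. Comparing two classes in this way is a device of Garrabrant and Pak~\cite{GP}.

\begin{lemma}\label{lem-E}
The class $\E$ is finitely based.
\end{lemma}

\begin{proof}
If $\pi\notin\E$, then contracting its maximal decreasing intervals gives a permutation outside $\Sp$. So $\pi$ has a copy of $2143$, $3142$, or $3412$ in which no two entries share a decreasing interval. For each of the six pairs in this copy, consider the pair together with all entries between them in position or in value. If this set were decreasing it would be an interval, so we may select an increasing pair from it. In the subpermutation formed by the copy and the selected entries, it is still true that no two entries of the copy share a decreasing interval. This subpermutation lies outside $\E$ and has length at most $16$.
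\end{proof}

A \emph{marked configuration} $P$ is a configuration in which some points of arm $1$ are marked. We form a digraph $\Gamma(P)$ from the relation $\to$ by splitting each point $e$ of arm $1$ into two vertices: $e^-$, which takes its place in the order of the left half-plane, and $e^+$, which takes its place in that of the lower half-plane. We then add the edges
\begin{itemize}
\item $e^+\to e^-$ for every point $e$ of arm $1$, and
\item $e^-\to f^+$ whenever $e$ and $f$ are marked and $e\to f$.
\end{itemize}
Call $P$ \emph{good} if $\Gamma(P)$ is acyclic. A good configuration has no whirl, and it stays good when points or marks are removed. The vertices of $\Gamma(P)$ have five \emph{types}, $-,2,3,4,+$, and those of each type are linearly ordered by the edges. A shortest directed cycle has no chord, so it has at most two vertices of each type. Hence a failure of goodness is always witnessed by at most ten points.

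Let $g(x)$ be the generating function of good configurations, with a factor $x$ for each point and another for each mark. Put
\[
\gamma=2413[321,321,321,321].
\]
Let $\pi(P)$ be the permutation obtained from $P$ by inflating each marked point by $21$ and placing an interval with pattern $\gamma$ at the origin.

\begin{proposition}\label{prop-anchor}
The set $\D=(\E\cap\Av(\gamma))\cup\{\pi(P):P\text{ is good}\}$ is a finitely based subclass of $\E$. Its generating function exceeds that of $\E\cap\Av(\gamma)$ by $x^{12}g(x)$.
\end{proposition}

\begin{proof}
Let $P$ be good. Placing an interval $2413$ at the origin gives a skew-merged permutation. It avoids $3142$, by Lemma~\ref{lem-whirl} and the simplicity of $3142$. Hence $\pi(P)\in\E$.

The central copy of $\gamma$ in $\pi(P)$ is the only one. Any other copy meets the central interval within at most one of its own four blocks, because $2413$ is simple. The other three blocks contain $321654$. But the entries outside the centre form a union of one decreasing and two increasing sequences, and $321654$ is not such a union. It follows that $\pi(P)$ determines $P$, which gives the generating function. It also follows that $\D$ is a class: deleting an entry of $\pi(P)$ either destroys the only copy of $\gamma$, or removes a point or a mark from $P$.

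Now let $\pi\in\E\setminus\D$, and fix a copy of $\gamma$ in it. One of the following occurs:
\begin{itemize}
\item another entry lies between two entries of the copy, in position or in value;
\item the copy is an interval, and two entries northwest, northeast, or southeast of it violate the monotonicity of that arm;
\item the copy is an interval, and a decreasing pair southwest of it has a third entry between its members, in position or in value;
\item $\pi=\pi(P)$, with the chosen copy at the centre, for some $P$ that is not good.
\end{itemize}
In each case at most twenty entries besides the copy witness the failure. Together with the copy they form a permutation outside $\D$, by the uniqueness just proved. Lemma~\ref{lem-E} now shows that $\D$ is finitely based.
\end{proof}

To compute $g$ we use a signed count in the manner of Cartier and Foata~\cite{CF}. A \emph{schedule} for a digraph is an ordered partition of its vertices into nonempty \emph{steps}, such that every edge leads to a strictly later step. A step $S$ has sign $(-1)^{|S|-1}$, and a schedule has the product of the signs of its steps. A digraph with a directed cycle has no schedule. For an acyclic digraph the signs of the schedules sum to $1$, by induction, since the first step can be any nonempty set of sources. Thus $g$ is the signed generating function of all pairs consisting of a marked configuration and a schedule for its digraph.

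A step contains at most one vertex of each type, and no two vertices whose types are adjacent in the list $-,2,3,4,+$. Record the types in each step, noting whether a $+$ is marked. This record determines the four linear orders and the marks, and hence the pair. To see which records occur, let $+$ add a customer to the back of a queue and let $-$ remove one from the front. The conditions are exactly these:
\begin{itemize}
\item the queue begins and ends empty;
\item a step may contain $-$ only if the queue is nonempty at its start;
\item a step may contain a marked $+$ only if the queue has no marked customer at its start.
\end{itemize}

Give weight $x$ to each of $-,2,3,4$ and to a marked $+$, and weight $1$ to an unmarked $+$. Put
\[
a=1-3x+x^2,\qquad b=1-2x,\qquad c=1-x,
\]
so that $a+xc=b$ and $b^2-ac=x^3$. Summing over the possible uses of types $2,3,4$, the signed weights of steps are as follows, with a further factor $x$ if the $+$ is marked.
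\[
\begin{array}{c|c|c|c}
\text{neither $+$ nor $-$}&\text{$+$ only}&\text{$-$ only}&\text{both}\\\hline
1-a&b&xb&-xc
\end{array}
\]

Let $G(u)\in\mathbb{Q}[[x,u]]$ count the sequences of permitted steps that lead from the empty queue to a queue with no marked customer, where $u$ records the final length. Thus $g=G(0)$. While a marked customer is waiting, a step containing $-$, together with the run of steps without $-$ that precedes it, has weight
\[
\varphi(u)=\frac{x(b-cu)}{a-bu},
\]
where $u$ records arrivals. Suppose that a marked customer joins a queue of length $n$. Then $n+1$ further departures are needed to remove it, or $n$ if its arrival step also contains $-$, which requires $n\ge1$. Afterwards the queue consists of the later arrivals. Classifying sequences by whether they end with such an episode or with a single ordinary step gives
\[
G=1+(1-a+bu)G+\Bigl(\frac{xb}{u}-xc\Bigr)(G-g)
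+xb\,\varphi\,G(\varphi)-x^2c\bigl(G(\varphi)-g\bigr).
\]
Since $b\varphi-xc=x^4/(a-bu)$, this simplifies to
\begin{equation}\label{eq-G}
b\Bigl(1-u-\frac xu\Bigr)G(u)=1+\Bigl(x-x^3-\frac{xb}{u}\Bigr)g+\frac{x^5\,G(\varphi(u))}{a-bu}.
\end{equation}

As in Zinn-Justin's treatment of other classes~\cite{ZJ}, we pass to a $q$-difference equation and look for infinitely many singularities. Substitute
\[
x=\frac{p}{(1+p)^2},\qquad u=u(z)=\frac{p-z}{(1+p)(1-z)}.
\]
Both series have zero constant term, so we may work in $\mathbb{Q}[[p,z]]$. Direct calculation gives $b=(1+p^2)/(1+p)^2$ and
\[
\varphi(u(z))=u(p^4z),\quad
a-bu=\frac{1-p^4z}{(1+p)^4(1-z)},\quad
u-u^2-x=\frac{-z(1-p)^2}{(1+p)^2(1-z)^2}.
\]
Write $G(u(z))=(1-z)H(z)$, and define $k_n\in\mathbb{Q}[[p]]$ for $n\ge0$ by
\[
x^5(1+p)^4H(p^4z)=\sum_{n\ge0}k_nz^n.
\]
Also put
\[
\mu=(1+p)xbg,\qquad \nu=1+(x-x^3)g,\qquad
\eps_n=\frac{p^{4n+5}}{(1+p^2)(1-p)^2(1+p)^3}.
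\]
Multiplying~\eqref{eq-G} by $p-z=(1+p)(1-z)u$ yields
\[
(p-z)(1-z)\sum_{n\ge0}k_nz^n+\sum_{n\ge0}\frac{k_n}{\eps_n}z^{n+1}=(1-z)\mu-(p-z)\nu.
\]
The constant term in $z$ gives $pk_0=\mu-p\nu$. If we set $k_{-1}=\mu-\nu$, the other coefficients give
\begin{equation}\label{eq-k}
pk_{n+1}-(1+p-1/\eps_n)k_n+k_{n-1}=0\qquad(n\ge0).
\end{equation}

To solve this recurrence, let $J(t)=\sum_{i\ge0}J_it^i$ be the series with $J_0=1$ that satisfies
\[
J(t)=\bigl(1-(1+p)t\bigr)J(p^4t)-p^5t^2J(p^8t).
\]
Equivalently, with $J_{-1}=0$,
\[
(1-p^{4i})J_i=-(1+p)p^{4i-4}J_{i-1}-p^{8i-11}J_{i-2}\qquad(i\ge1).
\]
On each disc $|p|\le\rho<1$, this recurrence makes $J_i$ decay uniformly faster than any exponential. Hence $J$ is analytic for $|p|<1$ and all $t$. Define
\[
s_{-1}=J(\eps_0),\qquad s_n=\eps_0\eps_1\cdots\eps_n\,J(\eps_{n+1})\quad(n\ge0).
\]
These functions are analytic for $|p|<1$, and the equation for $J$ at $t=\eps_n$ says that
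\begin{equation}\label{eq-s}
ps_{n+1}+(1+p-1/\eps_n)s_n+s_{n-1}=0\qquad(n\ge0).
\end{equation}
By~\eqref{eq-k} and~\eqref{eq-s}, the power series $T_n=k_ns_{n-1}+k_{n-1}s_n$ satisfy $T_n=-pT_{n+1}$. So $T_0$ is divisible by every power of $p$, and is zero. Substituting the values of $k_0$ and $k_{-1}$ gives $\mu(s_{-1}+ps_0)=p\nu(s_{-1}+s_0)$, and therefore
\begin{equation}\label{eq-g}
g=\frac{(1+p)(s_{-1}+s_0)}{b(s_{-1}+ps_0)-(1+p)(x-x^3)(s_{-1}+s_0)}.
\end{equation}
The expansion begins $g=1+4x+15x^2+55x^3+202x^4+747x^5+\cdots$.

\begin{proposition}\label{prop-poles}
The series $g$ is not D-finite.
\end{proposition}

\begin{proof}
Formula~\eqref{eq-g} continues $g$ to a meromorphic function of $p$ on the unit disc. A linear differential equation in $x$ with polynomial coefficients would give one in $p$, and poles could occur only at zeros of its leading coefficient. So it suffices to find infinitely many poles. We use Sturm's method of counting sign changes.

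Let $-s_{-2}$ denote the denominator of~\eqref{eq-g}. Then
\[
\lambda s_0+\lambda's_{-1}+s_{-2}=0,
\]
where $\lambda=pb-(1+p)(x-x^3)$ and $\lambda'=b-(1+p)(x-x^3)$. As $p\to1$ we have $\lambda\to1/32$, so we may restrict $p$ to a real interval $I=(p_0,1)\subseteq(0,1)$ on which $\lambda>0$. This relation then extends~\eqref{eq-s} by one more three-term relation whose outer coefficients are positive.

On any compact subset of $I$ we have $\eps_n>0$ and $\eps_n\to0$ uniformly, so $s_n>0$ there for all sufficiently large $n$. Consequently no two successive terms of $s_{-2},s_{-1},s_0,\dots$ vanish, and if $s_n=0$ with $n\ge-1$ then its two neighbours have opposite signs. The number $V(p)$ of sign changes in this sequence, ignoring zeros, is thus finite, and it is locally constant wherever $s_{-2}\ne0$.

For each fixed $n$ we have $1/\eps_n\to0$ as $p\to1$. All three coefficients in~\eqref{eq-s} are then positive, which forces a sign change among $s_{n-1},s_n,s_{n+1}$. Hence $V(p)\to\infty$ as $p\to1$, and $s_{-2}$ has infinitely many zeros in $I$. If the numerator of~\eqref{eq-g} vanished at one of them, we would have $s_{-1}+s_0=s_{-1}+ps_0=0$, and so $s_{-1}=s_0=0$. This is impossible, so each of these zeros is a pole of $g$.
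\end{proof}

Propositions~\ref{prop-anchor} and~\ref{prop-poles} give the result of this section.

\begin{theorem}\label{thm-negative}
At least one of the finitely based classes $\D$ and $\E\cap\Av(\gamma)$ has a generating function that is not D-finite. Both are contained in $\Av(3142,3412)\cap\langle\Sp\rangle$.
\end{theorem}

If $\beta\notin\Sp$, then $\beta$ contains $3142$, $3412$, or $2143$, so $\Av(3142,\beta)$ contains $\E$ or its rotation by $90^\circ$. If $\Sp\subseteq\C$, then $\E\subseteq\langle\C\rangle$. This completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-infl}.

\section{Conclusion}

All three classes of~\cite{AAV} satisfy the hypothesis of Theorem~\ref{thm-positive}. For $\Av(4231,3124)$ this rests on the description of its simple permutations given there, and we add nothing new about that class. Our algorithm also passes through very large automata, so it does not replace a direct derivation when a short explicit equation is wanted.

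Theorem~\ref{thm-main} does not decide whether the class $\Av(3142,\beta)$ itself has an algebraic generating function when $\beta\notin\Sp$. Sometimes it does. This is so for $\Av(3142)$, by the work of Stankova~\cite{St} and B\'ona~\cite{Bo}, and for $\Av(3142,3412)$, by that of Miner and Pantone~\cite{MP}. We do not know whether a single pattern $\beta$ can destroy algebraicity. Theorem~\ref{thm-negative} shows that any proof that it cannot must use more than the finiteness of the basis.

\begin{thebibliography}{99}
\small

\bibitem{AR} S. Ahal and Y. Rabinovich. On complexity of the subpattern problem. \emph{SIAM J. Discrete Math.} 22 (2008).

\bibitem{AA} M. H. Albert and M. D. Atkinson. Simple permutations and pattern restricted permutations. \emph{Discrete Math.} 300 (2005).

\bibitem{AABRV} M. H. Albert, M. D. Atkinson, M. Bouvel, N. Ru\v{s}kuc, and V. Vatter. Geometric grid classes of permutations. \emph{Trans. Amer. Math. Soc.} 365 (2013).

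\bibitem{AAV} M. H. Albert, M. D. Atkinson, and V. Vatter. Inflations of geometric grid classes: three case studies. \emph{Australas. J. Combin.} 58 (2014).

\bibitem{ABRV} M. H. Albert, R. Brignall, N. Ru\v{s}kuc, and V. Vatter. Rationality for subclasses of $321$-avoiding permutations. \emph{European J. Combin.} 78 (2019).

\bibitem{ARV} M. H. Albert, N. Ru\v{s}kuc, and V. Vatter. Inflations of geometric grid classes of permutations. \emph{Israel J. Math.} 205 (2015).

\bibitem{At} M. D. Atkinson. Permutations which are the union of an increasing and a decreasing subsequence. \emph{Electron. J. Combin.} 5 (1998).

\bibitem{ABLS} A. Atminas, R. Brignall, V. Lozin, and J. Stacho. Minimal classes of graphs of unbounded clique-width defined by finitely many forbidden induced subgraphs. arXiv:1503.01628.

\bibitem{BBR} D. Bevan, R. Brignall, and N. Ru\v{s}kuc. On cycles in monotone grid classes of permutations. \emph{Comb. Theory} 6 (2026).

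\bibitem{Bo} M. B\'ona. Exact enumeration of $1342$-avoiding permutations: a close link with labeled trees and planar maps. \emph{J. Combin. Theory Ser. A} 80 (1997).

\bibitem{Br} S. Braunfeld. Decidability in geometric grid classes of permutations. arXiv:2308.04201.

\bibitem{CF} P. Cartier and D. Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Do} J. Doner. Tree acceptors and some of their applications. \emph{J. Comput. System Sci.} 4 (1970).

\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GP} S. Garrabrant and I. Pak. Pattern avoidance is not P-recursive. arXiv:1505.06508.

\bibitem{HV} S. Huczynska and V. Vatter. Grid classes and the Fibonacci dichotomy for restricted permutations. \emph{Electron. J. Combin.} 13 (2006).

\bibitem{JK} V. Jel\'{\i}nek and J. Kyn\v{c}l. Hardness of permutation pattern matching. In \emph{Proceedings of SODA 2017}.

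\bibitem{MP} S. Miner and J. Pantone. Completing the structural analysis of the $2\times4$ permutation classes. arXiv:1802.00483.

\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995).

\bibitem{St} Z. Stankova. Forbidden subsequences. \emph{Discrete Math.} 132 (1994).

\bibitem{TW} J. W. Thatcher and J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Math. Systems Theory} 2 (1968).

\bibitem{ZJ} P. Zinn-Justin. $q$-Difference equations for two classes of pattern avoiding permutations. arXiv:2608.09078.

\end{thebibliography}
\end{document}
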